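\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Iso}{\mathrm{Iso}(G)}
\newcommand{\range}{\mathbf{r}}
\newcommand{\source}{\mathbf{s}}
\newcommand{\cCc}{\mathcal{C}_c}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\title[Extending invariant measures to traces]{Extending invariant measures to traces on groupoid $\mathrm{C}^*$-algebras: a short proof}
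\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{46L05}

\begin{abstract}
We give a short proof of the theorem of Miller and Scarparo on extending an invariant Radon measure to a trace on the essential $\cs$-algebra of an \'etale groupoid. The tools are the Hahn--Banach theorem, Baire's theorem and Kesten's criterion for amenability.

We also reprove their characterisation of essential freeness by uniqueness of the extension to the full $\cs$-algebra.

As in their work, the groupoid need not be Hausdorff or second countable, the measure may be infinite, and twists are allowed. For group bundles, the argument removes their assumption that the measure is a probability measure.
\end{abstract}

\maketitle

\section{Introduction}

Traces on the $\cs$-algebra of a twisted \'etale groupoid $(G,\cL)$ are closely tied to invariant measures on the unit space $G^0$. Restricting a section to $G^0$ and integrating against an invariant Radon measure $\mu$ gives the \emph{canonical trace} $\tau_\mu$ on the full algebra $\cs(G,\cL)$. Here a \emph{trace} is a positive tracial linear functional on the Pedersen ideal, so it may be unbounded.

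When $G$ is not Hausdorff, one often prefers the essential algebra $\cs_\ess(G,\cL)$ of Kwa\'sniewski and Meyer \cite{KM21}. This quotient disregards meagre subsets of $G^0$. Since $\mu$ may charge such a set, $\tau_\mu$ need not pass to the quotient. Miller and Scarparo \cite{MS26} found three situations in which $\mu$ still extends to a trace there.

\begin{thmintro}[Theorems \ref{thm:free} and \ref{thm:amenable}]\label{A}
An invariant Radon measure $\mu$ on the unit space of a twisted \'etale groupoid $(G,\cL)$ extends to a trace on $\cs_\ess(G,\cL)$ in each of the following cases:
\begin{enumerate}
\item $\cL$ is trivial and the isotropy group $G_x^x$ is amenable for $\mu$-almost every $x$;
\item $G$ is essentially free with respect to $\mu$;
\item $G$ is a group bundle.
\end{enumerate}
In the second case, $\tau_\mu$ itself descends to $\cs_\ess(G,\cL)$.
\end{thmintro}

In \cite{MS26}, case (3) is stated for probability measures. All three cases are proved there by reducing to subgroupoids covered by countably many bisections and evaluating at units which are not dangerous. Case (1) then goes through limit subgroups of ultranets of such units, the associated quasi-regular representations of $G$, and co-amenability. Related constructions underlie Hume's description of the isotropy fibres of the singular ideal \cite{Hum25}.

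The proof given here needs none of these steps. It rests on two observations.

For (2) and (3), we change the measure. The Hahn--Banach theorem provides a finitely additive integral which agrees with $\mu$ on continuous functions and ignores meagre sets. Used in place of $\mu$ in the formula for $\tau_\mu$, it passes to the essential algebra by construction. The resulting functional is visibly tracial in case (3), and in case (2) a partition of unity shows that it is $\tau_\mu$.

For (1), we use that a nonnegative continuous function on a bisection, extended by zero, is lower semicontinuous even if $G$ is not Hausdorff. Discarding a meagre set therefore does not lower the supremum of a sum of such functions. It follows that return probabilities of random walks on $G_x^x$ give lower bounds for the essential norm, and Kesten's criterion applies.

The partition of unity used for (2) also proves the uniqueness theorem of \cite{MS26}.

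\begin{thmintro}[Section \ref{sec:full}]\label{B}
Let $\mu$ be an invariant Radon measure on the unit space of a twisted \'etale groupoid $(G,\cL)$. If $G$ is essentially free with respect to $\mu$, then $\tau_\mu$ is the only trace on $\cs(G,\cL)$ extending $\mu$. If $\cL$ is trivial and $G$ is not essentially free with respect to $\mu$, then there is another.
\end{thmintro}

This goes back to Kawamura, Takemoto and Tomiyama \cite{KTT} for group actions and to Li and Zhang \cite{LZ26} for Hausdorff groupoids. It can be approached by disintegration \cite{NS22}, a method which Neshveyev has recently freed from second countability \cite{Nes26}. The proof in \cite{MS26} trivialises the twist locally, represents the trace by complex measures on bisections, and establishes their absolute continuity. We keep its division of a bisection into units, nontrivial isotropy and the remainder, but replace the complex measures by one Cauchy--Schwarz estimate. The second trace in Theorem \ref{B} is the one used in \cite{LZ26,MS26}.

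Several other ingredients have precedents. The integral in Lemma \ref{lem:meagre} is a version of the classical Marczewski measures (see \cite{TW16}). Lemma \ref{lem:kesten} is modelled on the fact that a group representation with a nonnegative diagonal matrix coefficient dominates the regular representation in norm on probability measures (see \cite{Sha00}). Isolating an isotropy group by cutting down with functions on $G^0$ is a device used in \cite{CN22,Hum25}. Lemma \ref{lem:ped} is a variant of \cite[Proposition 7.2]{GM26}. We prove all of these in the form needed.

\section{Preliminaries}

Throughout, $G$ is an \'etale groupoid with range and source maps $\range,\source$ and locally compact Hausdorff unit space $X:=G^0$. The set $X$ is open in $G$, and $\Iso:=\{g\mid \range(g)=\source(g)\}$ is closed. We call $G$ a \emph{group bundle} if $G=\Iso$. Bisections are open by convention. We write $G_x:=\source^{-1}(x)$ and $G_x^y:=G_x\cap\range^{-1}(y)$.

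Let $B_\infty(X)$ denote the bounded Borel functions on $X$, and $B_c(X)$ those which vanish off a compact set. By Baire's theorem, no nonempty open subset of $X$ is meagre.

\subsection*{Twisted groupoid $\cs$-algebras}
We recall the standard definitions (see \cite{Ex08,EP22,KM21}). A \emph{twist} $\cL$ is a Fell line bundle over $G$; it is omitted from the notation when trivial. Identifying $\cL|_X$ with $X\times\C$, we have $v^*v=\|v\|^2=vv^*$ as scalars for $v\in\cL_g$. As the fibres are one-dimensional, it follows that $vw=wv$ as scalars for $v\in \cL_g$ and $w\in\cL_{g^{-1}}$.

For a bisection $U$, the compactly supported continuous sections over $U$, extended by zero to $G$, form the space $C_c(U,\cL)$. The support of such a section is taken inside $U$. These spaces span the convolution $*$-algebra $\cCc(G,\cL)$, whose enveloping $\cs$-algebra is $\cs(G,\cL)$. We have $C_c(U,\cL)C_c(V,\cL)\subset C_c(UV,\cL)$. If $a\in C_c(U,\cL)$, then $a^*a\in C_c(X)$ and $\|a\|=\sup_g\|a(g)\|$.

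The set $\{e\in C_c(X)\mid 0\le e\le 1\}$ is directed by the pointwise order. Each $a\in\cCc(G,\cL)$ satisfies $ea=ae=a$ for all large $e$, so this set is an approximate unit for $\cs(G,\cL)$.

For $x\in X$, the functional $a\mapsto a(x)$ is a vector state of the regular representation at $x$. These states assemble into a positive contraction
\[E\colon \cs(G,\cL)\to B_\infty(X),\qquad E(a)=a|_X\quad\text{for }a\in\cCc(G,\cL).\]
The \emph{essential $\cs$-algebra} $\cs_\ess(G,\cL)$ is the quotient of $\cs(G,\cL)$ by the closed ideal $J$ of those $a$ for which $E(a^*a)$ vanishes off a meagre set. We write $[a]:=a+J$. Since $|E(a)|^2\le E(a^*a)$,
\begin{equation}\label{eq:J}
E(a)\text{ vanishes off a meagre set for each }a\in J.
\end{equation}
This is the only property of the ideal $J$ that we use.

If the twist is trivial, $\cs(G)$ acts on $\ell^2(X)$ by $a\delta_x=\sum_{g\in G_x}a(g)\delta_{\range(g)}$ for $a\in\cCc(G)$. The vector states of the $\delta_x$ give a second positive contraction
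\[F\colon\cs(G)\to B_\infty(X),\qquad F(a)(x)=\sum_{g\in G_x^x}a(g)\quad\text{for }a\in\cCc(G).\]
Its values are Borel because, for $a\in C_c(U)$, the function $F(a)$ is continuous on the locally closed set $\source(U\cap\Iso)$ and zero elsewhere.

Below, $P$ stands for $E$ or, when the twist is trivial, for $F$. In both cases $P$ maps $\cCc(G,\cL)$ into $B_c(X)$, is the identity on $C_c(X)$, and satisfies $P(fa)=fP(a)=P(af)$ for $f\in C_c(X)$.

\subsection*{Invariant measures and traces}
Radon measures are positive, finite on compact sets, outer regular, and inner regular on open sets. They are then inner regular on Borel sets of finite measure \cite[Chapter 7]{Fol84}. A Radon measure $\mu$ on $X$ is \emph{invariant} if $\mu(\source(U))=\mu(\range(U))$ for all bisections $U$.

\begin{lemma}\label{lem:tracial}
If $\mu$ is invariant, then $a\mapsto\int P(a)\dmu$ is tracial on $\cCc(G,\cL)$. If $G$ is a group bundle, then $P(ab)=P(ba)$ for all $a,b\in\cCc(G,\cL)$.
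\end{lemma}
\begin{proof}
We may assume that $a\in C_c(U,\cL)$ for a bisection $U$. Then $P(ab)$ vanishes off $\range(U)$ and $P(ba)$ vanishes off $\source(U)$. For $g\in U$, we have
\[P(ab)(\range(g))=P(ba)(\source(g)).\]
Indeed, both sides equal $a(g)b(g^{-1})$ if $P=E$, and $a(g)\sum_{h\in G^{\source(g)}_{\range(g)}}b(h)$ if $P=F$. The homeomorphism $\range\circ(\source|_U)^{-1}$ preserves the measure of open sets by invariance, and hence of Borel sets by outer regularity. For a group bundle it is the identity map.
\end{proof}

The \emph{Pedersen ideal} $\Ped(A)$ of a $\cs$-algebra $A$ is its smallest dense ideal \cite[Section 5.6]{Ped18}. It contains every $z$ with $z=ze$ for some $e\in A$, since $z=zy(1-e+y)^{-1}$ for any $y\in\Ped(A)$ with $\|e-y\|<1$.

Let $A$ be a quotient of $\cs(G,\cL)$. We use the same symbols for elements of $\cCc(G,\cL)$ and their images in $A$. By the above, these images lie in $\Ped(A)$, and
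\begin{equation}\label{eq:ped}
\Ped(A)=\operatorname{span}\{af^2b\mid a,b\in A,\ f\in C_c(X)_+\},
\end{equation}
because the right-hand side is a dense ideal contained in $\Ped(A)$. In particular, the quotient map sends $\Ped(\cs(G,\cL))$ onto $\Ped(A)$. A trace $\tau$ on $A$ \emph{extends} $\mu$ if $\tau(f)=\int f\dmu$ for all $f\in C_c(X)$.

Every trace in this paper is produced by the following lemma.

\begin{lemma}\label{lem:ped}
Let $m$ be a positive linear functional on $B_c(X)$ such that $m\circ P$ is tracial on $\cCc(G,\cL)$. Let $I$ be a closed ideal of $\cs(G,\cL)$ with $m(fP(a))=0$ for all $a\in I$ and $f\in C_c(X)$. Then $A:=\cs(G,\cL)/I$ has exactly one trace $\tau$ with $\tau(a)=m(P(a))$ for all $a\in\cCc(G,\cL)$.
\end{lemma}
\begin{proof}
For $f\in C_c(X)_+$, the formula $\varphi_f(a):=m(f^2P(a))=m(P(faf))$ defines a positive, hence bounded, functional on $A$. For $e,f\in C_c(X)_+$, we have
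\[\varphi_e(af^2b)=\varphi_f(be^2a).\]
This holds for $a,b\in\cCc(G,\cL)$ by traciality, and so for $a,b\in A$ by continuity. Let $e$ run through the approximate unit. By \eqref{eq:ped}, the limit $\tau(z):=\lim_e\varphi_e(z)$ exists for all $z\in\Ped(A)$, and
\[\tau(af^2b)=\varphi_f(ba).\]
As a limit of positive linear functionals, $\tau$ is positive and linear. It is tracial, because $\tau(caf^2b)=\varphi_f(bca)=\tau(af^2bc)$ for $c\in A$. It has the required value at $a\in\cCc(G,\cL)$, because $eae=a$ for large $e$.

If $\sigma$ is another such trace, then $a\mapsto\sigma(faf)$ is a positive functional on $A$ which agrees with $\varphi_f$ on a dense subspace, hence everywhere. Thus $\sigma(af^2b)=\sigma(fbaf)=\varphi_f(ba)$, and $\sigma=\tau$.
\end{proof}

For invariant $\mu$, taking $P=E$, $m=\int\cdot\dmu$ and $I=0$ gives the \emph{canonical trace} $\tau_\mu$ on $\cs(G,\cL)$.

\section{Essential freeness}

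\begin{definition}
We say that $G$ is \emph{essentially free} with respect to a Radon measure $\mu$ on $X$ if, for each bisection $U$, all compact subsets of $\source(U\cap\Iso\setminus X)$ are $\mu$-null.
\end{definition}

By inner regularity, it is equivalent to ask that all Borel subsets of finite measure be null. This says that the semifinite part of $\mu$ vanishes on $\source(U\cap\Iso\setminus X)$, which is the definition in \cite{MS26}.

The functional in the next result is not assumed to be tracial. This lets us use the result for existence as well as uniqueness.

\begin{proposition}\label{prop:rigid}
Let $G$ be essentially free with respect to a Radon measure $\mu$. Let $\varphi$ be a linear functional on $\cCc(G,\cL)$ such that
\[\varphi(a^*a)\ge0,\qquad\varphi(fa)=\varphi(af),\qquad\varphi(f)=\int f\dmu\]
for all $a\in\cCc(G,\cL)$ and $f\in C_c(X)$. Then $\varphi(a)=\int E(a)\dmu$ for all $a\in\cCc(G,\cL)$.
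\end{proposition}
\begin{proof}
The functional $\psi(a):=\int E(a)\dmu$ has the same three properties. Fix a bisection $U$ and $a\in C_c(U,\cL)$ with support $K$. For $f\in C_c(X)_+$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\varphi(af)|=|\varphi(f^{1/2}\cdot af^{1/2})|\le\varphi(f)^{1/2}\,\varphi(f^{1/2}a^*af^{1/2})^{1/2}\le\|a\|\int f\dmu,
\end{equation}
and likewise for $\psi$.

Let $\epsilon>0$. The set $\source(K\cap\Iso\setminus X)$ is compact, hence null, so it lies in an open set $O$ with $\mu(O)<\epsilon$. The compact set $\source(K)$ is covered by $O$, by $U\cap X$, and by the sets $\source(V)$ with $V\subset U$ open and $\source(V)\cap\range(V)=\emptyset$. Choose a partition of unity on $\source(K)$ consisting of $[0,1]$-valued functions
\[f_0\in C_c(O),\qquad f_1\in C_c(U\cap X),\qquad f_i\in C_c(\source(V_i))\quad(2\le i\le n),\]
with each $V_i$ of this kind. Then $a=\sum_i af_i$.

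We have $af_1\in C_c(X)$, so $\varphi(af_1)=\psi(af_1)$. For $i\ge2$ we have $f_i^{1/2}af_i^{1/2}=0$, so $\varphi(af_i)=0=\psi(af_i)$. Hence \eqref{eq:CS} gives
\[|\varphi(a)-\psi(a)|=|\varphi(af_0)-\psi(af_0)|\le2\|a\|\epsilon.\qedhere\]
\end{proof}

\section{Traces on the full $\cs$-algebra}\label{sec:full}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $G$ is essentially free with respect to $\mu$. By Proposition \ref{prop:rigid}, a trace extending $\mu$ agrees with $\tau_\mu$ on $\cCc(G,\cL)$. It equals $\tau_\mu$ by the uniqueness in Lemma \ref{lem:ped}.

Now let the twist be trivial. Lemmas \ref{lem:tracial} and \ref{lem:ped} give a trace $\tau$ on $\cs(G)$ with $\tau(a)=\int F(a)\dmu$ for $a\in\cCc(G)$, and $\tau$ extends $\mu$. If $G$ is not essentially free with respect to $\mu$, there are a bisection $U$ and a compact set $K\subset\source(U\cap\Iso\setminus X)$ with $\mu(K)>0$. Take a nonnegative $a\in C_c(U)$ equal to $1$ on $(\source|_U)^{-1}(K)$. Then $F(a)\ge E(a)+1_K$, so $\tau(a)>\tau_\mu(a)$.
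\end{proof}

\section{Traces on the essential $\cs$-algebra}

\subsection*{Essentially free measures and group bundles}

\begin{lemma}\label{lem:meagre}
For each Radon measure $\mu$ on $X$, there is a positive linear functional $m$ on $B_c(X)$ such that $m(f)=\int f\dmu$ for $f\in C_c(X)$, and $m(h)=0$ whenever $h$ vanishes off a meagre set.
\end{lemma}
\begin{proof}
For real-valued $h\in B_c(X)$, put
\[p(h):=\inf\Big\{\int f\dmu\ \Big|\ f\in C_c(X,\R),\ f\ge h\text{ off a meagre set}\Big\}.\]
An inequality between continuous functions which holds off a meagre set holds everywhere. Hence $p(f)=\int f\dmu$ for $f\in C_c(X,\R)$. As each $h$ lies between two such functions, $p$ is finite, and it is clearly sublinear. The Hahn--Banach theorem gives a linear functional $m\le p$. Applying this inequality to $\pm f$ shows that $m(f)=\int f\dmu$. If $h\le0$ off a meagre set, then $m(h)\le p(h)\le0$. So the complexification of $m$ is positive and annihilates functions vanishing off a meagre set.
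\end{proof}

\begin{theorem}\label{thm:free}
Let $\mu$ be an invariant Radon measure. If $G$ is a group bundle, or is essentially free with respect to $\mu$, then $\mu$ extends to a trace on $\cs_\ess(G,\cL)$. In the latter case, $\tau_\mu$ descends to $\cs_\ess(G,\cL)$.
\end{theorem}
\begin{proof}
Take $m$ from Lemma \ref{lem:meagre}. By \eqref{eq:J}, we have $m(fE(a))=0$ for $a\in J$ and $f\in C_c(X)$. Lemma \ref{lem:ped} will therefore give a trace $\tau$ on $\cs_\ess(G,\cL)$ extending $\mu$, provided that $m\circ E$ is tracial on $\cCc(G,\cL)$.

For a group bundle, this holds because $E(ab)=E(ba)$ by Lemma \ref{lem:tracial}. In the essentially free case, $m\circ E$ satisfies the hypotheses of Proposition \ref{prop:rigid}, so it agrees with $\tau_\mu$ on $\cCc(G,\cL)$ and is again tracial. The pullback of $\tau$ to $\cs(G,\cL)$ is then $\tau_\mu$, by the uniqueness in Lemma \ref{lem:ped}.
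\end{proof}

\subsection*{Amenable isotropy}
Let the twist be trivial, and fix $x\in X$ such that $\Gamma:=G_x^x$ is amenable. We use the easy direction of Kesten's criterion \cite{Kes59}: if $\nu$ is a finitely supported symmetric probability measure on an amenable discrete group with identity $1$, then $\limsup_k\nu^{*k}(1)^{1/k}=1$.

Let $S$ be the set of functions $u$ which lie in $C_c(U)$ for some bisection $U$, satisfy $0\le u\le1$, and take the value $1$ at some point of $\Gamma$. A bisection meets $\Gamma$ at most once, so each $u\in S$ restricts to a point mass on $\Gamma$.

\begin{lemma}\label{lem:kesten}
For $u_1,\dots,u_n\in S$ and $c_1,\dots,c_n\in\C$, we have $|\sum_ic_i|\le\|\sum_ic_i[u_i]\|$.
\end{lemma}
\begin{proof}
Put $b:=\frac1{2n}\sum_i(u_i+u_i^*)$. Then $\|b\|\le 1$, and $\nu:=b|_\Gamma$ is a finitely supported symmetric probability measure on $\Gamma$. Since $b$ is a nonnegative function, $\nu^{*k}(x)\le b^k(x)$ for all $k\ge1$.

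The convolution power $b^k$ is a finite sum of nonnegative continuous functions on bisections, so $E(b^k)$ is lower semicontinuous. For $a\in J$, the set where $E(b^k)>\|b^k+a\|$ is therefore open. It is meagre by \eqref{eq:J} and contractivity of $E$, so it is empty. Taking the infimum over $a\in J$, we obtain
\[\nu^{*k}(x)\le b^k(x)\le\|[b^k]\|\le\|[b]\|^k.\]
Kesten's criterion now gives $\|[b]\|=1$.

Choose a linear functional $\omega$ of norm one on $\cs_\ess(G)$ with $\omega([b])=1$. As $[b]$ is the average of the contractions $[u_i]$ and $[u_i^*]$, we must have $\omega([u_i])=1$ for every $i$. Hence $\sum_ic_i=\omega(\sum_ic_i[u_i])$.
\end{proof}

\begin{proposition}\label{prop:amenable}
If $G_x^x$ is amenable, then $|F(a)(x)|\le\|[a]\|$ for all $a\in\cs(G)$.
\end{proposition}
\begin{proof}
By continuity, we may assume that $a\in\cCc(G)$. If a bisection $U$ meets $\Gamma$, then every function in $C_c(U)$ is a multiple of an element of $S\cap C_c(U)$ plus a function vanishing on $\Gamma$. We can therefore write
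\[a=\sum_{i=1}^nc_iu_i+\sum_{j=1}^la_j,\]
where $u_i\in S$, and each $a_j$ lies in $C_c(U_j)$ for a bisection $U_j$ and vanishes on $\Gamma$. Thus $F(a)(x)=\sum_ic_i$.

Let $\epsilon>0$. The image of $\bigcup_j\{g\mid|a_j(g)|\ge\epsilon\}$ under $(\range,\source)$ is a compact subset of $X\times X$ which misses $(x,x)$. So it misses $W\times W$ for some open neighbourhood $W$ of $x$. Take $f\in C_c(W)$ with $0\le f\le1$ and $f(x)=1$. Then $\|fa_jf\|\le\epsilon$ and $fu_if\in S$, and Lemma \ref{lem:kesten} gives
\[|F(a)(x)|\le\Big\|\sum_ic_i[fu_if]\Big\|\le\|[faf]\|+l\epsilon\le\|[a]\|+l\epsilon.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:amenable}
Let $\mu$ be an invariant Radon measure such that $G_x^x$ is amenable for $\mu$-almost every $x$. Then $\mu$ extends to a trace $\tau$ on $\cs_\ess(G)$ with
\[\tau([a])=\int\sum_{g\in G_x^x}a(g)\dmu(x)\qquad\text{for }a\in\cCc(G).\]
\end{theorem}
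\begin{proof}
By Proposition \ref{prop:amenable}, $F(a)$ vanishes $\mu$-almost everywhere for each $a\in J$. Apply Lemmas \ref{lem:tracial} and \ref{lem:ped} with $P=F$, $m=\int\cdot\dmu$ and $I=J$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\subsection*{The space of traces}
For completeness, we deduce the description of the trace space in \cite{MS26}, by the compactness argument given there. Traces carry the topology of pointwise convergence on the Pedersen ideal, and Radon measures that of pointwise convergence on $C_c(X)$.

\begin{corollary}
If $G$ is essentially free with respect to all invariant Radon measures, then restriction to $C_c(X)$ is an affine homeomorphism from the traces on $\cs_\ess(G,\cL)$ onto the invariant Radon measures on $X$.
\end{corollary}
\begin{proof}
Every trace on $\cs(G,\cL)$, and hence on $\cs_\ess(G,\cL)$, restricts to an invariant Radon measure \cite[Lemma 7.4]{GM26}. Restriction is continuous and affine, and it is bijective by Theorems \ref{A} and \ref{B}. Let $(\mu_i)$ be an ultranet of invariant Radon measures converging to $\mu$, with corresponding traces $\tau_i$. Since
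\[|\tau_i(af^2b)|=|\tau_i(fbaf)|\le\|ba\|\int f^2\dmu_i,\]
it follows from \eqref{eq:ped} that $(\tau_i)$ converges pointwise. The limit is a trace extending $\mu$, so it is the trace corresponding to $\mu$.
\end{proof}

\end{document}
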